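\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}
\title{\bf The Maulik--Pandharipande Equations of an Ample Divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maulik and Pandharipande conjectured that degenerating $\PP^4$ to the normal cone of the quintic threefold determines the Gromov--Witten invariants of the quintic and of the pair. Wu proved this in genus 2 and 3. We study the same equations for any smooth ample divisor of dimension at least three, in all genera and with arbitrary insertions, and give a sharp criterion for solving them recursively. For projective hypersurfaces of degree at least three, the recursion works in all genera with exactly eight exceptions. For each exception we find the first genus in which it stops. We also prove Wu's nonvanishing conjecture, with a closed formula for the constant.
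\end{abstract}

\tableofcontents

\section{Introduction}
Let $V$ be a smooth complex projective variety of dimension $n\geq4$. Let $\iota:W\hookrightarrow V$ be a smooth ample divisor, with dimension $m=n-1$ and normal bundle $N$. The degeneration of $V$ to the normal cone of $W$ has central fibre $V\cup Y$, where $Y=\PP(N\oplus\cO_W)$ is glued along its section $D_0$. The other section $D_\infty$ has normal bundle $N$.

For the quintic threefold $Q\subset\PP^4$, Gathmann \cite{Ga} used this degeneration to compute the invariants $N_{g,d}$ of $Q$ from those of $\PP^4$ when $g\leq1$. Maulik and Pandharipande \cite{MP} then gave an algorithm expressing the relative invariants of $(Y,D_0)$ through the invariants of $W$ in every genus. They conjectured the following for $(V,W)=(\PP^4,Q)$. We ask for which pairs it holds.

\begin{conjecture}[\cite{MP}, for $(\PP^4,Q)$]\label{conj}
Given the invariants of $V$, the degeneration formula and the algorithm for $(Y,D_0)$ determine the Gromov--Witten theory of $W$ and the relative theory of $(V,W)$.
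\end{conjecture}

For the quintic threefold, genus 2 was announced in \cite{MP}, and Wu \cite{Wu} proved the conjecture for $g=2,3$.

We call the genus and curve class $(g,\beta)$ the \emph{bidegree}. Once the unknowns of lower bidegree are fixed, the equations of bidegree $(g,\beta)$ are linear in the remaining unknowns. The system is \emph{nonsingular} in bidegree $(g,\beta)$ if these linear equations have at most one solution. This is the condition under which the computation proposed in \cite{MP} can be carried out, and it is what Wu proves. Our main result is the following.

\begin{theorem}\label{main}
Let $L$ be the restriction of $2K_V+(n-2)W$ to $W$.
\begin{itemize}
\item[(i)] If $L$ is ample, the system is nonsingular in every bidegree. So Conjecture \ref{conj} holds for $(V,W)$ in all genera, with arbitrary descendant insertions.
\item[(ii)] If $n\geq5$ and $L$ is not ample, the system is singular in some bidegree.
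\item[(iii)] Let $W\subset\PP^{m+1}$ have degree $k\geq3$. The system is nonsingular in every bidegree unless $(m,k)$ appears in the table below. In these eight cases the least genus in which it is singular is $g_0$, and Conjecture \ref{conj} holds for $g<g_0$.
\[
\begin{array}{c|ccccc|cc|c}
k&3&3&3&3&3&4&4&5\\
m&3&4&5&6&7&3&4&3\\ \hline
g_0&0&1&2&2&4&2&3&4
\end{array}
\]
\end{itemize}
\end{theorem}

The last column contains Wu's theorem. The restriction on the genus in that theorem turns out to be exceptional.

\begin{corollary}\label{cor-five}
Let $A$ be an ample line bundle on $V$ and let $W\in|kA|$ with $k\geq5$. Unless $(V,W)=(\PP^4,Q)$, Conjecture \ref{conj} holds in all genera.
\end{corollary}

Theorem \ref{main} follows from two statements about a single bidegree. By the Lefschetz theorems, $H_2(W,\mathbb Z)=H_2(V,\mathbb Z)$ and
\[H^*(W)=\iota^*H^*(V)\oplus U,\]
where $U\subset H^m(W)$ is the vanishing cohomology. Classes in the first summand are called \emph{ambient}. For an effective class $\beta\neq0$ we put
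\[e=W\cdot\beta,\qquad v=(m-3)(1-g)-K_W\cdot\beta.\]
Thus $v$ is the virtual dimension of $\Mb_{g,0}(W,\beta)$. As in \cite{Wu}, $NPT$ denotes terms determined by unknowns of lower bidegree.

\begin{theorem}\label{thm-rec}
Suppose that $e\geq2g-1+s$. For each descendant invariant of $W$ of bidegree $(g,\beta)$ with at most $s$ non-ambient insertions, an explicit linear combination of the equations reads
\[\text{(the given invariant)}=\text{(a combination of invariants of $V$)}+NPT.\]
\end{theorem}

The bound is sharp in both $g$ and $s$. Symmetric powers below are graded.

\begin{theorem}\label{thm-sing}
Let $\beta\neq0$ be effective in $W$, with $\int_\beta\alpha\alpha'=0$ for all $\alpha,\alpha'\in H^1(W)$. Suppose that
\[e\leq2g-2+s,\qquad v=s(m/2-1),\qquad \mathrm{Sym}^sU\neq0.\]
Then the system is singular in bidegree $(g,\beta)$.
\end{theorem}

The strategy is as follows. A curve not contained in $W$ cannot satisfy more than $e$ contact conditions with $W$. We write such conditions as combinations of descendants, and show that they give exactly the equations from which the relative unknowns of top bidegree cancel. What remains is governed by the top Chern class of $H^1(C,N(-D))$, for a moving divisor $D$ on a curve $C$. A formula of de Jonqui\`eres type gives Theorem \ref{thm-rec}. The existence of special line bundles gives Theorem \ref{thm-sing}.

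The same formula proves Conjecture 4.1 of \cite{Wu}, which predicts a nonzero coefficient $C_{g,d}$ of $N_{g,d}$ whenever $5d\geq2g-1$. Genus 0 is due to Gathmann.

\begin{corollary}\label{cor-wu}
Let $g\geq1$ and $5d\geq2g-1$. Choose positive integers $l_1,\dots,l_g$ with sum $5d+1-g$, and put $\zeta=\{(l_1,0),\dots,(l_g,0)\}$. In the notation of \cite{Wu},
\[B_{g,d}(\zeta)-\sum_{\rho\in S'_{g,d}}B_{g,d}(\rho)C_\rho=g!\prod_{i=1}^gl_i(l_i+1)\cdot N_{g,d}.\]
\end{corollary}

Section \ref{sec-pre} sets up the system, and Section \ref{sec-proof} contains the proofs. Section \ref{sec-further} explains what is not settled here. The Appendix gives numerical checks.

Finally we mention related work, which uses other equations. Fan and Lee \cite{FL} obtained a recursion for ambient invariants with $e>2g-2$ by localization on a master space. As recalled in \cite{ABPZ}, their approach also admits primitive insertions under a degree bound. The range $e\leq2g-2$ is that of the effective invariants of Chen, Janda and Ruan \cite{CJR}. Their vanishing results use a dimension count like the case $s=0$ of ours. All invariants of complete intersections can be computed by degenerating the complete intersection itself \cite{MP,ABPZ}. For the higher genus structure of the quintic, see \cite{CGL,GJR,CGYZ}. Our use of localization follows \cite{Ga,Wu}. Our contact classes are multi-point versions of Gathmann's insertions, in the spirit of Faber's construction of tautological relations \cite{Fa}.

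\section{Preliminaries}\label{sec-pre}
Cohomology has rational coefficients, $\deg$ is half the real degree, and Koszul signs are understood. We put $\nu=c_1(N)$. For $a=z^k\gamma$ we write $\tau(a)$ for the insertion $\tau_k(\gamma)$, and we give $z$ degree one. The polynomial part of a Laurent series in $z$ is denoted by $[\,\cdot\,]_+$.

\subsection{The system of equations}
Let $\xi=[D_\infty]$. The cohomology ring of the central fibre is
\[\mathcal A=H^*(V)\oplus\xi H^*(W).\]
A class $\xi\delta$ vanishes on the component $V$ and becomes $\iota_*\delta$ on the general fibre. For the fibrewise $\mathbb C^*$-action on $Y$, with parameter $t$, we have $\xi|_{D_0}=0$ and $\xi|_{D_\infty}=\nu+t$. In equivariant computations we use $\mathcal A[t]$ with $\xi^2=(\nu+t)\xi$.

The bidegree of a connected invariant consists of its genus and the image of its curve class in $H_2(V,\mathbb Z)$. We write $(g',\beta')\leq(g,\beta)$ if $g'\leq g$ and $\beta-\beta'$ is effective or zero.

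The invariants of $V$ are known constants. So are all invariants with $\beta=0$, including the fibre class invariants of $Y$ \cite[\S1.2]{MP}. The unknowns are the other descendant invariants of $W$ and of $(V,W)$. The algorithm of \cite{MP} also involves auxiliary unknowns: twisted invariants of $W$, invariants of $Y$ relative to one or both sections, and rubber integrals. The equations are as follows.
\begin{itemize}
\item[(E1)] The dimension constraints, the dilaton equation for $W$, and, for $\gamma\in H^*(W)$ with $\deg\gamma\leq1$, the string and divisor equations
\[
\Big\langle\tau(\gamma)\prod_i\tau(a_i)\Big\rangle=\int_\beta\gamma\cdot\Big\langle\prod_i\tau(a_i)\Big\rangle+\sum_j\Big\langle\tau([\gamma a_j/z]_+)\prod_{i\neq j}\tau(a_i)\Big\rangle.
\]
For the quintic, these reduce the unknown invariants of $W$ to the $N_{g,d}$.
\item[(E2)] The degeneration formula \cite{Li}, with insertions in $\mathcal A[z]$.
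\item[(E3)] The relations from which the algorithm is built. These are relative localization \cite{GV} on $Y$, the Grothendieck--Riemann--Roch formula for twisted invariants, rubber calculus, and the degeneration of $Y$ to the normal cone of a section. As in \cite{Wu}, the equivariant lift of an integrand may be chosen freely.
\end{itemize}
By Theorem 1 of \cite{MP} and its proof, (E3) expresses each auxiliary unknown as a polynomial in invariants of $W$. Each of these invariants has bidegree at most that of some connected component of the domain; compare \cite[Lemma 3.1]{Wu}.

Fix $(g,\beta)$ with $\beta\neq0$. A graph in an equation of bidegree $(g,\beta)$ is \emph{principal} if one vertex has bidegree $(g,\beta)$. The graph is then a tree, and its other vertices have bidegree $(0,0)$. Keeping only the principal terms and dropping the invariants of $V$, we obtain a homogeneous linear system, the \emph{principal equations}. Nonsingularity means that it has only the zero solution. If this holds for all bidegrees of genus at most $g$, induction proves Conjecture \ref{conj} through genus $g$.

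\subsection{A change of variables}
It is convenient to replace descendants by $\kappa$ classes, as in \cite{KK,AG}. We need only the formal substitution. For cohomology valued polynomials $a_1,\dots,a_r$ in $z$, define
\begin{equation}\label{kappa}
\kappa(a_1)\cdots\kappa(a_r)=\sum_{\Pi}\prod_{S\in\Pi}\tau\Big(\Big[(-z)^{1-|S|}\prod_{i\in S}a_i\Big]_+\Big),
\end{equation}
where $\Pi$ runs over the set partitions of $\{1,\dots,r\}$. This is triangular in the number of factors. So it identifies the free graded commutative algebra on the symbols $\kappa(a)$, linear in $a$, with the vector space spanned by descendant monomials. We put $\deg\kappa(a)=\deg a-1$.

Let $\bs(z)$ be an even linear combination of such polynomials, with nilpotent parameters as coefficients. Then (\ref{kappa}) says that
\begin{equation}\label{gen}
\exp\kappa(\bs)=\sum_{r\geq0}\frac{\tau(\bt)^r}{r!},\qquad \bt(z)=\big[z\big(1-\exp(-\bs(z)/z)\big)\big]_+.
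\end{equation}
The next lemma is a form of Givental's description of the genus 0 theory of a point.

\begin{lemma}\label{cap}
Put
\[J_\bt(w)=w+\bt(-w)+\sum_{r\geq2}\frac1{r!}\int_{\Mb_{0,r+1}}\frac{\bt(\psi_1)\cdots\bt(\psi_r)}{w-\psi_0}.\]
If $\bt$ is given by (\ref{gen}), then $J_\bt(w)=w\exp(\bs(-w)/w)$.
\end{lemma}
\begin{proof}
Write $\bt=\sum t_kz^k$. The string equation gives
\[\Big(\partial_{t_0}-\sum_kt_{k+1}\partial_{t_k}\Big)J_\bt=J_\bt/w.\]
Hence the set of all series $J_\bt$ is preserved by multiplication by $\exp(u/w)$, for $u$ even and nilpotent. If $\bt(0)=0$, the integrals vanish by dimension.

Write $\bs(-w)=s_0+ws_1(w)$. The polynomial $w\exp s_1(w)$ belongs to our set, and therefore so does $w\exp(\bs(-w)/w)$. Its polynomial part identifies $\bt$ with (\ref{gen}).
\end{proof}

Let $\cK_{g,\beta}$ be the algebra on the symbols $\kappa(a)$, $a\in H^*(W)[z]$, modulo
\begin{equation}\label{rules}
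\kappa(z)=2g-2,\qquad \kappa(\gamma)=\int_\beta\gamma\quad(\deg\gamma\leq1).
\end{equation}
It is generated by the symbols of positive degree. Let $h_k$ be the part of degree $k+1$ of $z\exp(\nu)/(\exp(z)-1)$.

\begin{lemma}\label{twist}
By (E1), the invariants of $W$ of bidegree $(g,\beta)$ form a linear function $I$ on $\cK_{g,\beta}$ which vanishes outside degree $v$. The principal part of the invariant with insertion $X$, twisted by $\prod_j\mathrm{ch}_{k_j}(R\pi_*f^*N)$ with $k_j\geq1$, is $I(X\prod_j\kappa(h_{k_j}))$.
\end{lemma}
\begin{proof}
Differentiating (\ref{gen}) shows that multiplication by $\kappa(a)$ inserts $\tau([a\exp(-\bs/z)]_+)$. For $a=z$ the new insertion is $z-\bt$. For $a=\gamma$ it is $\gamma-[\gamma\bt/z]_+$. So (E1) becomes (\ref{rules}) together with the condition on the degree.

The Grothendieck--Riemann--Roch formula \cite[Appendix 1]{CG} replaces $\mathrm{ch}_k$ by the new insertion $h_k-[h_k\bt/z]_+$ plus boundary terms. In the latter, each even power $z^r$ in $h_k$ is replaced by $\frac12\sum_{i+j=r-2}(-1)^i\psi_+^i\psi_-^j$. A boundary term is principal when one side has bidegree $(0,0)$. The remaining Chern characters then restrict to the same classes on the other side. The sum over the contracted sides is given by the polar part of $J_\bt$. Altogether we insert
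\[-[h_k(z)J_\bt(-z)/z]_+=[h_k\exp(-\bs/z)]_+,\]
which is multiplication by $\kappa(h_k)$.
\end{proof}

\subsection{Degeneration formula}
Let $\cK=\cK^V\otimes\cK^\infty$ be the free algebra on the symbols $\kappa(a)$, $a\in\mathcal A[z]$. The two factors correspond to the two summands of $\mathcal A$. Fix a homogeneous basis of $H^*(W)$ which contains $1$ and is adapted to $\iota^*H^*(V)\oplus U$. A \emph{weighted partition} is a multiset of pairs $(\mu_i,\delta_i)$, with $\mu_i\geq1$ and $\delta_i$ in this basis, in which no odd pair is repeated. Let $\cP_e$ have as basis the weighted partitions with $|\mu|=\sum\mu_i=e$.

The relative unknowns of bidegree $(g,\beta)$ form a linear function $R$ on $\cK^V\otimes\cP_e$. In a principal graph of (E2), either the main vertex lies in $V$ and has a genus 0 fibre attached at each relative marking, or the whole curve lies in $Y$. So the principal equation for $X\in\cK$ is
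\begin{equation}\label{principal}
R(F(X))+B(X)=0.
\end{equation}
Here $F:\cK\to\cK^V\otimes\cP_e$ is given by genus 0 fibre invariants. The number $B(X)$ is the principal part of the invariant of $(Y,D_0)$ with insertion $X$ and no relative markings. The map $F$ preserves degrees if a pair $(\mu,\delta)$ is given degree $\mu-1+\deg\delta$.

Let $F_0:\cK^\infty\to\cP_e$ be the restriction of $F$. The proof of \cite[Theorem 2]{MP} shows that $F_0$ has a triangular matrix with nonzero diagonal on the monomials $\prod_i\tau_{\mu_i-1}(\xi\delta_i)$ with $|\mu|=e$. In particular, $F_0$ is surjective. Restriction to the component $V$ is a ring homomorphism, so (\ref{gen}) gives
\begin{equation}\label{triang}
F(\omega X)=\omega\otimes F_0(X)+(\text{terms with fewer factors in }\cK^V)
\end{equation}
for a monomial $\omega\in\cK^V$ and $X\in\cK^\infty$.

\section{Proof of main theorem}\label{sec-proof}
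In Part I we eliminate $R$ from (\ref{principal}). Part II proves Theorem \ref{thm-rec}. Part III proves Theorem \ref{thm-sing} and deduces Theorem \ref{main}.

\subsection{Part I}
Let $\zeta=((\mu_1,b_1),\dots,(\mu_\ell,b_\ell))$, with $\mu_i\geq1$ and homogeneous $b_i\in H^*(W)[z]$. Consider the formal product
\begin{equation}\label{contact}
\prod_{i=1}^\ell b_i\prod_{k=0}^{\mu_i-1}\Big(\xi_i+kz_i-\sum_{j<i}\mu_j\Delta_{ij}\Big).
\end{equation}
Each term of its expansion is a multigraph on $\{1,\dots,\ell\}$, with an edge for each factor $\Delta_{ij}$ and a class $a_i$ at each vertex. We send this term to
\begin{equation}\label{push}
\prod_S\kappa\Big((-z)^{h^1(S)}\prod_{i\in S}a_i\Big),
\end{equation}
where $S$ runs over the connected components and $h^1(S)$ is the first Betti number. This is the rule for integrating over the $\ell$th power of a curve, with diagonals $\Delta_{ij}$ and canonical class $z$.

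The least vertex of a component has no edge to a smaller vertex, so it carries the factor $\xi$. Taking products equivariantly, we obtain an element $\Xi^T_\zeta\in\cK^\infty[t]$. It is homogeneous of degree $\sum_i(\mu_i-1+\deg b_i)$. Let $\Xi_\zeta$ be its value at $t=0$.

We write each weighted partition in a fixed order, with the pairs $(1,1)$ last.

\begin{lemma}\label{basis}
The elements $\Xi_\zeta$, for weighted partitions $\zeta$ of all sizes, form a basis of $\cK^\infty$. Moreover,
\[\Xi_{\zeta,(1,1)}=(\kappa(\xi)-|\mu|)\,\Xi_\zeta.\]
\end{lemma}
\begin{proof}
The term of $\Xi_\zeta$ without edges is $\prod_i\kappa\big(\xi\delta_i\prod_{k=1}^{\mu_i-1}(\nu+kz)\big)$. All other terms have fewer factors. The elements $\xi\delta\prod_{k=1}^{\mu-1}(\nu+kz)$ form a basis of $\xi H^*(W)[z]$, which proves the first claim.

In $\Xi_{\zeta,(1,1)}$, the last vertex is either isolated and gives $\kappa(\xi)$, or is a leaf attached to the vertex $j$ and gives $-\mu_j$.
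\end{proof}

Let $\mathcal N\subset\cK$ be the span of $(\kappa(\xi)-e)\cK$ and of the elements $\omega\Xi_\zeta$, where $\omega\in\cK^V$ and $\zeta$ is a weighted partition with $|\mu|>e$.

\begin{proposition}\label{elim}
The map $F$ is surjective with kernel $\mathcal N$. If the principal equations of (E1) and (E3) hold, then $B$ vanishes on $(\kappa(\xi)-e)\cK$. Moreover, for $\omega\in\cK^V$ and any $\zeta=((\mu_i,b_i))$ with $|\mu|>e$, we have $F(\omega\Xi_\zeta)=0$ and
\begin{equation}\label{residual}
B(\omega\Xi_\zeta)=[t^0]\;I\bigg(\frac{\iota^*\omega\cdot\Xi^T_\zeta|_{\xi=\nu+t}}{t^{e+1-g}}\exp\sum_{k\geq1}\frac{(-1)^k(k-1)!\,\kappa(h_k)}{t^k}\bigg).
\end{equation}
\end{proposition}
\begin{proof}
We compute $B$ and $F$ by relative localization; the vertex and edge factors are listed in \cite[Appendix B]{Wu}. The invariant defining $B$ has two kinds of principal fixed loci.

(I) The whole curve maps to $D_\infty$. We integrate against the inverse equivariant Euler class of $R\pi_*f^*N$, which has rank $e+1-g$. For the lift $\omega\Xi_\zeta^T$, Lemma \ref{twist} gives the right side of (\ref{residual}). Also $\kappa(\xi)$ restricts to $\kappa(\nu)+t\kappa(1)=e$.

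(II) The main vertex lies in the rubber over $D_0$. Then there are edges of degrees $\eta_1,\dots,\eta_l$ with sum $e$. Each ends at its own vertex over $D_\infty$, of genus 0 and class 0.

The fixed loci for the fibre invariants in $F$ have the same shape over $D_\infty$ as in (II). Indeed, each fibre has genus 0 and one relative marking. So its part over $D_0$ is connected, and each vertex over $D_\infty$ meets one edge. Taken over all the fibres, the edge degrees add up to $e$. We show that $\omega\Xi_\zeta^T$ and the multiples of $\kappa(\xi)-e$ contribute zero on all such loci.

Fix the edges and put $w_j=(t+\nu_j)/\eta_j$, where $\nu_j$ is the pullback of $\nu$ by evaluation on the $j$th edge. Insert $\exp\kappa(\bs)$ and sum over the distributions of the markings. Compared with an unmarked end, the end of the $j$th edge contributes $\bt(-w_j)/w_j$ if it has one marking, and
\[\frac1{w_j\,r!}\int_{\Mb_{0,r+1}}\frac{\bt(\psi_1)\cdots\bt(\psi_r)}{w_j-\psi_0}\]
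if it has $r\geq2$ markings. By Lemma \ref{cap}, its total factor is $\exp(\bs(-w_j)/w_j)$. All other factors depend only on the $H^*(V)$-component of $\bs$, since $\xi$ vanishes on $D_0$ and on $V$. Therefore an element of $\cK^\infty[t]$ multiplies the integrand by its image under the ring homomorphism
\begin{equation}\label{hom}
\kappa(a)\longmapsto\sum_{j=1}^l\frac{a^{(j)}}{w_j}.
\end{equation}
Here $a^{(j)}$ is $a$ evaluated on the $j$th edge, with $z=-w_j$ and $\xi=\eta_jw_j$. In particular $\kappa(\xi)$ maps to $e$.

By (\ref{push}), the image of $\Xi_\zeta^T$ is a sum over maps $\sigma:\{1,\dots,\ell\}\to\{1,\dots,l\}$. In the summand for $\sigma$, we evaluate the $i$th vertex of (\ref{contact}) on the edge $\sigma(i)$ and divide by $\prod_iw_{\sigma(i)}$. The symbol $\Delta_{ii'}$ becomes $w_{\sigma(i)}$ if $\sigma(i)=\sigma(i')$, and zero otherwise. This summand contains the factor
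\[\prod_{j=1}^l\prod_{k=0}^{M_j-1}(\eta_j-k),\qquad M_j=\sum_{\sigma(i)=j}\mu_i.\]
If $|\mu|>e$, then $M_j>\eta_j$ for some $j$, and the factor vanishes. This proves the assertions about $B$, the equality $F(\omega\Xi_\zeta)=0$, and the inclusion $\mathcal N\subset\ker F$.

By Lemma \ref{basis}, $\cK/\mathcal N$ is spanned by the $\omega\Xi_\zeta$ with $\zeta$ a weighted partition of $e$. For the same reason, and since $F_0$ is surjective, the corresponding elements $F_0(\Xi_\zeta)$ span $\cP_e$. Their number is $\dim\cP_e$, so they form a basis. Now (\ref{triang}) shows that $F$ induces an isomorphism $\cK/\mathcal N\to\cK^V\otimes\cP_e$.
\end{proof}

Thus (\ref{principal}) has at most one solution $R$ for a given $B$. It has one if and only if (\ref{residual}) vanishes for all $\omega$ and all weighted partitions with $|\mu|>e$.

\subsection{Part II}
Let $C$ be a smooth curve of genus $g$ with a line bundle $M$ of degree $e$, and let $\mathbb C^*$ scale $M$ with weight $t$. For $(x_1,\dots,x_\ell)\in C^\ell$ put $D=\sum\mu_ix_i$. The bundle with fibre $H^0(M|_D)$ is filtered by line bundles. Their Chern classes are the bracketed factors of (\ref{contact}), with $\xi=c_1(M)+t$ and $z=K_C$.

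If $|\mu|>e$, then $H^0(M(-D))=0$. So the spaces $H^1(M(-D))$ form a vector bundle $E$ on $C^\ell$. In $K$-theory it differs from $H^0(M|_D)$ by the constant class $H^0(M)-H^1(M)$ of rank $e+1-g$. Hence, for $b_i\in H^*(C)$, the substitution $\kappa(a)=\int_Ca$ gives
\begin{equation}\label{curve}
\Xi^T_\zeta\longmapsto t^{e+1-g}\int_{C^\ell}e_T(E)\prod_ib_i(x_i).
\end{equation}

The next lemma is a classical computation of de Jonqui\`eres type; see \cite[Chapter VIII]{ACGH}.

\begin{lemma}\label{dj}
Let $M'$ be a line bundle on $C$ and suppose that $\mu_1+\dots+\mu_g=\deg M'+1$. Then
\[\int_{C^g}c_g\Big(H^1\big(M'(-\textstyle\sum\mu_ix_i)\big)\Big)=g!\prod_{i=1}^g\mu_i(\mu_i-1).\]
\end{lemma}
\begin{proof}
Fix $p\in C$ and normalize the Poincar\'e bundle at $p$. Our bundle has rank $g$. It is the pullback of a Picard bundle under the Abel--Jacobi map, tensored with a line bundle of class $-x$, where $x=\sum_i\mu_i[x_i=p]$. The Picard bundle has Chern character $g+\theta$ and total Chern class $\exp\theta$. So
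\[c_g=\sum_{j=0}^g\frac{\theta^j(-x)^{g-j}}{j!}.\]
Multiplication by $\mu_i$ on the Jacobian multiplies the homology class of $C$ by $\mu_i^2$. By Poincar\'e's formula, if the points indexed by a set $S$ of size $j$ move and the others are fixed, then
\[\int_{C^S}\frac{\theta^j}{j!}=\frac{g!}{(g-j)!}\prod_{i\in S}\mu_i^2.\]
Expanding $x^{g-j}$, we find that the integral is $g!\sum_S\prod_{i\in S}\mu_i^2\prod_{i\notin S}(-\mu_i)$.
\end{proof}

\begin{proposition}\label{key}
Let $b_1,\dots,b_s\in H^*(W)[z]$ and $s+\mu_1+\dots+\mu_g=e+1$. Put
\[\zeta=((1,b_1),\dots,(1,b_s),(\mu_1,1),\dots,(\mu_g,1)).\]
For $\omega\in\cK^V$, the degeneration equation for $\omega\Xi_\zeta$ reads
\begin{equation}\label{keyeq}
\langle\omega\Xi_\zeta\rangle^V_{g,\beta}=g!\prod_{j=1}^g\mu_j(\mu_j-1)\cdot\Big\langle\iota^*\omega\prod_{i=1}^s\kappa(b_i)\Big\rangle^W_{g,\beta}+NPT.
\end{equation}
\end{proposition}
\begin{proof}
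By Proposition \ref{elim}, we only have to evaluate (\ref{residual}). The image of $\Xi_\zeta^T$ in $\cK_{g,\beta}[t]$ has degree
\[e+1-g+\sum_i(\deg b_i-1).\]
Each term is a power of $t$ times factors $\kappa(z^a\nu^c\prod_{i\in S}b_i)$, where the nonempty sets $S$ partition $\{1,\dots,s\}$.

A nonzero factor with $S$ empty has nonnegative degree, since $\kappa(1)=0$. A factor with $S$ nonempty has degree at least $\sum_{i\in S}(\deg b_i-1)$, with equality only if $|S|=1$ and $a=c=0$. Therefore
\[\Xi_\zeta^T|_{\xi=\nu+t}=c_0\,t^{e+1-g}\prod_i\kappa(b_i)+(\text{lower powers of }t),\]
and (\ref{residual}) equals $c_0\,I(\iota^*\omega\prod_i\kappa(b_i))$.

The number $c_0$ is computed from the rules $\kappa(1)=0$, $\kappa(z)=2g-2$ and $\kappa(\nu)=e$ alone. So we may compute it on $(C,M)$, taking each $b_i$ to be the class of a point $p_i$. By (\ref{curve}), it is the integral of Lemma \ref{dj} for $M'=M(-p_1-\dots-p_s)$.
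\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rec}]
Products of ambient classes are ambient. So, inverting (\ref{kappa}), we can write the given invariant as a combination of invariants $\langle\iota^*\omega\prod_{i=1}^{s'}\kappa(b_i)\rangle$ with $s'\leq s\leq e+1-2g$. Since $\kappa(\nu)=e\neq0$, we may add copies of $\nu$ to the $b_i$ until there are $e+1-2g$ of them. Now apply (\ref{keyeq}) with all $\mu_j=2$. The coefficient is $2^gg!\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-wu}]
For $\rho=\{(a_i,b_i)\}$, the number $B_{g,d}(\rho)$ of \cite{Wu} is the invariant of $(Y,D_0)$ with insertion
\[G_\rho=\prod_i\tau\Big(H^{b_i}\prod_{k=0}^{a_i}(\xi+kz)\Big).\]
The set $S'_{g,d}$ consists of the $\rho$ with no pair $(0,0)$, with $\sum(a_i+b_i)=5d+1-g$ and with $\sum(a_i+1)\leq5d$. The $C_\rho$ are the unique constants such that $F(G_\zeta-\sum C_\rho G_\rho)=0$.

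Let $\Xi$ be the class of Proposition \ref{key} with $s=0$ and $\mu_i=l_i+1$. It equals $G_\zeta$ plus a combination of insertions $G_\rho$ with fewer than $g$ factors. We remove the pairs $(0,0)$ by the divisor equation, which does not increase the number of factors. Each remaining $\rho$ satisfies
\[\sum(a_i+1)\leq(5d+1-g)+(g-1)=5d,\]
so it lies in $S'_{g,d}$. Since $F(\Xi)=0$, the left side of the corollary is the invariant of $(Y,D_0)$ with insertion $\Xi$. For the quintic, the non-principal terms of its localization formula vanish by Gathmann's virtual pushforward property \cite[Lemmas 3.11--3.13 and the proof of Lemma 3.15]{Wu}. Proposition \ref{key} computes the principal term.
\end{proof}

\subsection{Part III}
\begin{proof}[Proof of Theorem \ref{thm-sing}]
We construct a nonzero solution of the principal equations from the Gromov--Witten theory of the curve $C$, in genus $g$ and degree one.

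Let $\Lambda=\mathrm{Sym}\,U$, with $U$ placed in degree $m/2-1$. Let $\lambda:\Lambda\to\QQ$ be a nonzero linear function supported on $\mathrm{Sym}^sU$. Define $\varphi:H^*(W)\to H^*(C)\otimes\Lambda$ by
\[\varphi(1)=1,\qquad\varphi(\gamma)=\int_\beta\gamma\cdot[\mathrm{pt}],\qquad\varphi(u)=[\mathrm{pt}]\otimes u,\]
for ambient $\gamma$ of positive degree and $u\in U$. A product of two classes of positive degree is ambient, and by hypothesis its integral over $\beta$ is zero. Thus $\varphi$ is a graded ring homomorphism, with $\varphi(\nu)=c_1(M)$. Put
\[I(X)=\lambda\big(\langle\varphi(X)\rangle^C_{g,[C]}\big).\]
This satisfies (E1), because $v=s(m/2-1)$. The space $\Mb_{g,0}(C,[C])$ is a reduced point, so the bracket is the substitution $\kappa(a)\mapsto\int_C\varphi(a)$ with $z=K_C$. In particular $I(\kappa(u_1)\cdots\kappa(u_s))=\lambda(u_1\cdots u_s)$, so $I\neq0$.

Define the auxiliary unknowns in the same way from $(C,M)$ and the ruled surface $\PP(M\oplus\cO_C)$. We check the principal equations of (E3). In a principal graph, every vertex except the main one has genus 0 and fibre class. It lies over one point of $W$ and is unobstructed in the direction of $W$. Its moduli space is a fibre bundle over $W$ associated with $N$ \cite[\S1.2]{MP}. After integration along these fibres and along the diagonals, a tree of such vertices contributes the product of the classes it carries and a universal series in $\nu$. The same description applies to fibre class components of a disconnected rubber domain; for such an unknown we apply $\varphi$ only on the main component.

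It follows that a principal equation of (E3) involves the main vertex only through the cup product, the class $\nu$, and the degrees of divisors on $\beta$. All of these are preserved by $\varphi$. So it suffices that the principal equations hold for $(C,M)$. They do, because every term of the corresponding relation for $(C,M)$ is principal: no curve of genus less than $g$ maps to $C$ with degree one.

It remains to solve (\ref{principal}). By Proposition \ref{elim} and (\ref{curve}), we must show that
\begin{equation}\label{zero}
\lambda\Big(\int_{C^\ell}c_{\mathrm{top}}(E)\prod_i\varphi(\delta_i)(x_i)\Big)=0
\end{equation}
for each weighted partition with $|\mu|>e$. Here we have used that $\omega$ becomes a rational number and that $\kappa(h_k)$ becomes zero for $k\geq1$.

The left side of (\ref{zero}) vanishes unless exactly $s$ of the $\delta_i$ lie in $U$. In that case the corresponding $x_i$ are fixed at points $p_1,\dots,p_s$, so $D\geq P=p_1+\dots+p_s$. The integral depends only on the degree of $M$. Since $e\leq2g-2+s$, we may take $M=K_C(P-P')$ with $P'$ effective. Then $H^1(M(-P))\neq0$. The surjection
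\[H^1(M(-D))\longrightarrow H^1(M(-P))\]
gives $E$ a nonzero trivial quotient on the locus of integration. Hence $c_{\mathrm{top}}(E)$ vanishes there, which proves (\ref{zero}). The resulting $R$ satisfies the dimension constraint because $F$ preserves degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the principal equations of bidegree $(g,\beta)$ have a nonzero solution. If $I=0$, then the auxiliary unknowns vanish, and so does $R$ by Proposition \ref{elim}. Hence $I$ is nonzero on some monomial of degree $v$ in the generators of $\cK_{g,\beta}$.

Let $s$ be the number of its factors $\kappa(z^au)$ with $u\in U$. Each has degree at least $m/2-1$, and the ambient generators have positive degree. Together with Theorem \ref{thm-rec}, this gives
\begin{equation}\label{nec}
s(m-2)\leq2v,\qquad e\leq2g-2+s.
\end{equation}
By adjunction $L=2K_W+(m-3)\nu$. Therefore
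\begin{equation}\label{Lbeta}
L\cdot\beta\leq2K_W\cdot\beta+(m-3)(2g-2+s)=-2v+(m-3)s\leq-s.
\end{equation}
This is impossible if $L$ is ample, which proves (i).

For (ii), we have $m>3$. Choose $0<\varepsilon<(m-3)/2$. By the cone theorem, $\overline{NE}(W)$ is generated by its part where $K_W+\varepsilon\nu\geq0$ and by finitely many rational curves. The class $L$ is positive on the nonzero elements of the first part. If $L$ is not ample, Kleiman's criterion gives a rational curve $\Gamma$ with $L\cdot\Gamma\leq0$. Put
\[\beta=(m-3)[\Gamma],\qquad g=1-K_W\cdot\Gamma.\]
Then $g\geq2$, $v=0$ and $e\leq2g-2$. Products of classes in $H^1(W)$ vanish on $\beta$, since $\Gamma$ is rational. So Theorem \ref{thm-sing} applies with $s=0$.

For (iii), we have $L=((m-1)(k-2)-6)H$. This is ample except in the eight listed cases. In degree $d$,
\[e=kd,\qquad v=(m-3)(1-g)+(m+2-k)d.\]
We first show that (\ref{nec}) forces $g\geq g_0$. There is nothing to prove for $(m,k)=(3,3)$.
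\begin{itemize}
\item For $(m,k)=(3,5),(4,4),(7,3)$ we have $L=0$, so $s=0$ by (\ref{Lbeta}). Then $kd\leq2g-2$ gives $g\geq4$ and $g\geq3$ in the first two cases. In the third, equality in (\ref{Lbeta}) gives $3d=2g-2$, so $g\geq4$.
\item For $(m,k)=(3,4),(5,3),(6,3)$, eliminating $d$ gives $s\leq2(g-1)$, $s\leq4(g-1)$ and $s\leq g-1$ respectively. Since $2g-2+s\geq kd>0$, we get $g\geq2$.
\item For $(m,k)=(4,3)$ we have $s+g-1\leq3d\leq2g-2+s$, so $g\geq1$.
\end{itemize}
Conversely, Theorem \ref{thm-sing} applies in genus $g_0$ with the following values:
\[
\begin{array}{c|ccccc|cc|c}
k&3&3&3&3&3&4&4&5\\
m&3&4&5&6&7&3&4&3\\ \hline
d&2&1&2&1&2&1&1&1\\
s&8&3&4&1&0&2&0&0
\end{array}
\]
Indeed, $U\neq0$ in all cases. When $m$ is odd and $s>0$, we also need $s\leq\dim U$. This holds because $\dim U=10,42,60$ for $(m,k)=(3,3),(5,3),(3,4)$ respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-five}]
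Write
\[2K_V+(n-2)W=2\big(K_V+(n+1)A\big)+\big((n-2)k-2n-2\big)A.\]
The class $K_V+(n+1)A$ is nef, and it is ample unless $(V,A)=(\PP^n,\cO(1))$ \cite{Fu}. The last coefficient is nonnegative, and it vanishes only for $(n,k)=(4,5)$. Now apply Theorem \ref{main}(i).
\end{proof}

\section{Further discussion}\label{sec-further}
Singularity in bidegree $(g,\beta)$ means that the equations of bidegree at most $(g,\beta)$ leave an invariant of that bidegree undetermined. We have not shown that the solutions of Theorem \ref{thm-sing} extend to all higher bidegrees. So parts (ii) and (iii) of Theorem \ref{main} say exactly when the recursion fails. In those cases they do not decide whether the entire infinite system has a unique solution.

For the quintic threefold, Theorems \ref{thm-rec} and \ref{thm-sing} show that the system is singular in bidegree $(g,d)$ if and only if $5d\leq2g-2$. The recursion therefore needs exactly $\lfloor(2g-2)/5\rfloor$ initial values in genus $g\geq1$. For $g\leq53$, the Castelnuovo bound of Liu and Ruan and their value of the extremal Gopakumar--Vafa invariant express these through invariants of lower bidegree \cite[Appendix A]{LR}. With that input, the degeneration equations determine $N_{g,d}$ and the relative theory of $(\PP^4,Q)$ for all $d$ and all $g\leq53$.

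\section{Appendix}
We check (\ref{keyeq}) against known numbers.

\medskip\noindent\emph{Genus 2 and 3.} For $l=(5d-2,1)$ and $l=(5d-4,1,1)$, Corollary \ref{cor-wu} gives
\[4(5d-1)(5d-2)\qquad\text{and}\qquad24(5d-3)(5d-4).\]
These are the two constants computed in \cite{Wu}.

\medskip\noindent\emph{Lines on the quintic.} Take $g=0$, $d=1$ and $\zeta=((1,H)^6)$. On $\PP^4$, the class $\Xi_\zeta$ becomes $\sum_{\sigma\in S_6}\mathrm{sgn}(\sigma)\prod_c\kappa(5H^{|c|+1})$, where $c$ runs over the cycles of $\sigma$. Schubert calculus on the Grassmannian of lines gives
\[N_{0,1}=78125-140625+56250-1875+25000-15000+1000=2875.\]

\medskip\noindent\emph{Vanishing insertions.} Let $W$ be the cubic threefold, with $g=0$ and $d=1$. Take $\omega=\kappa(H^2)$ and $\zeta=((1,u),(1,u'),(1,H),(1,H))$, where $u,u'\in H^3(W)$. Since $\iota_*u=\iota_*u'=0$, only terms containing $\Delta_{12}$ survive on $\PP^4$. We obtain
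\[
\langle u,u',H^2\rangle^W_{0,1}=-\int_Wuu'\cdot\big(9\langle H^4,H^2,H^2,H^2\rangle^{\PP^4}_{0,1}-3\langle H^4,H^3,H^2\rangle^{\PP^4}_{0,1}\big)=-6\int_Wuu'.
\]
This agrees with the relations $H*H=H^2+6q$ and $H*u=0$ in quantum cohomology \cite{Be}.

\end{document}
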